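\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\overline{\Gamma}}

\title[The critical curve for the blow-up rate]{The critical curve for the blow-up rate in weakly coupled systems of semi-linear damped and undamped wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L71, 35L52, 35B44, 35B45}
\keywords{Damped wave equations; Weakly coupled system; Blow-up rate; Blow-up boundary; Harnack inequality; Critical curve}

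\begin{document}

\begin{abstract}
We determine the blow-up rate for weakly coupled systems of wave equations in dimensions $n\le3$, with or without damping, whose nonlinearities are comparable to $|v|^p$ and $|u|^q$ at infinity. There is no condition on the size, sign or symmetry of the data. Every such system blows up at the ODE rate at its non-characteristic points if and only if $(1+\max\{p,q\})/(pq-1)\ge(n-1)/2$. Beyond this curve the rate can exceed any given power. When the inequality is strict, we bound the solution pointwise by the Lorentzian distance to the whole blow-up boundary, and we show that this boundary contains no light-like segment. These systems have no coercive energy. We use instead a Harnack inequality on light cones.
\end{abstract}
\maketitle

\section{Introduction}
For the semi-linear damped wave equation
\begin{equation}\label{single}
u_{tt}-\Delta u+u_t=|u|^p,\qquad x\in\R^n,\ t\ge0,
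\end{equation}
the Fujita exponent $1+2/n$ separates global existence of small solutions from blow-up \cite{TY,Zhang}. For the weakly coupled system
\begin{equation}\label{pq}
u_{tt}-\Delta u+u_t=|v|^p,\qquad v_{tt}-\Delta v+v_t=|u|^q
\end{equation}
the corresponding threshold \cite{SW,NW} is the curve
\begin{equation}\label{fujita}
\frac{1+\max\{p,q\}}{pq-1}=\frac n2 .
\end{equation}
Dao and Reissig \cite{DR}, following \cite{EGR}, examined this curve on a finer scale by multiplying the powers by moduli of continuity. There are parallel theories for the undamped system \cite{DGM} and for Nakao's problem, where only one equation is damped \cite{CR,GK}. The nonexistence proofs in these works argue by contradiction. They decide whether a solution breaks down, but not how it does so.

For a single equation, two methods answer the second question. Caffarelli and Friedman \cite{CF1,CF2} obtained the ODE rate and a $C^1$ blow-up boundary for $n\le3$. For $n=2,3$ they need conditions on the data which make the solution monotone in time. Merle and Zaag \cite{MZ1,MZ2} treated arbitrary data for the nonlinearity $|u|^{p-1}u$ up to the conformal power. They found the rate in local energy norms at non-characteristic points by means of a Lyapunov functional. Characteristic points are understood mainly in one dimension \cite{MZ3,HZ}. The first method has been adapted to systems, again for special data \cite{Uesaka,Sasaki}. The second does not apply to \eqref{pq}, since the quadratic part of the energy, $\int(u_tv_t+\nabla u\cdot\nabla v)\,dx$, has no sign. For the parabolic analogue of \eqref{pq} the rate is known on and below the curve \eqref{fujita} \cite{FS}, and very recently in a larger region \cite{GPWY}. Those proofs use parabolic regularity. To our knowledge, the blow-up rate of general solutions to \eqref{pq}, or to its undamped version, has not been known for any pair $(p,q)$ when $n\ge2$.

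In this paper we study, for $n\in\{1,2,3\}$ and constants $\kappa_1,\kappa_2\ge0$, the Cauchy problem
\begin{equation}\label{sys}
\begin{cases}
u_{tt}-\Delta u+\kappa_1u_t=F_1(t,x,u,v),& x\in\R^n,\ t\ge0,\\
v_{tt}-\Delta v+\kappa_2v_t=F_2(t,x,u,v),& x\in\R^n,\ t\ge0,\\
(u,u_t,v,v_t)(0,x)=(u_0,u_1,v_0,v_1)(x),& x\in\R^n.
\end{cases}
\end{equation}
We call $F_1,F_2$ \emph{admissible} if they are continuous, Lipschitz in $(u,v)$ on compact sets, and satisfy
\begin{equation}\label{growth}
C_0^{-1}|v|^p-C_0\le F_1\le C_0(1+|v|^p),\qquad
C_0^{-1}|u|^q-C_0\le F_2\le C_0(1+|u|^q)
\end{equation}
with $p,q>1$. We prove that in this class the blow-up rate has a critical curve of its own, namely
\begin{equation}\label{curve}
\frac{1+\max\{p,q\}}{pq-1}=\frac{n-1}2 .
\end{equation}
It meets the diagonal at Kato's exponent $(n+1)/(n-1)$ \cite{Kato}. The region where the ODE rate holds contains the whole region on and below \eqref{fujita}. For thresholds of a similar kind for parabolic inequalities see \cite{Tal}.

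Two points of the proof deserve mention. The first is an average over a backward light cone, taken in its hyperbolic geometry. This average commutes with the wave propagator, so Jensen's inequality bounds it a priori. The second is a Harnack inequality, which bounds the solution by its average. We obtain it by passing through both equations at once, that is, by estimating the operator $g\mapsto\Box^{-1}(\Box^{-1}g)^p$. This is a Lorentzian analogue of the nonlinear potentials of elliptic theory, and we borrow ideas from Hedberg and Wolff \cite{Hed,HW}.
\medskip

\textbf{Notations}
\begin{itemize}[leftmargin=*]
\item The relation $f\lesssim g$ means $f\le Cg$, and $f\approx g$ means $f\lesssim g\lesssim f$.
\item Points of $\R^{1+n}$ are written $z=(t,x)=(t_z,x_z)$. We put $e=(1,0)$, $\langle z,z'\rangle=tt'-x\cdot x'$ and $\Gamma=\{t>|x|\}$. On $\cG$ we put $\rho(z)=\langle z,z\rangle^{1/2}$ and $\delta(z)=t-|x|$.
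\item We write $z\preceq w$ if $w-z\in\cG$, and $J(w)=\{z\preceq w:\ t_z\ge0\}$. Monotonicity of a function on $\R^{1+n}$ refers to the order $\preceq$.
\end{itemize}

\textbf{Main results}
\medskip

By symmetry we assume $1<p\le q$. We put
\[
\alpha=\frac{2(p+1)}{pq-1}\le\beta=\frac{2(q+1)}{pq-1},\qquad\text{so that}\qquad p\beta=\alpha+2,\quad q\alpha=\beta+2 .
\]
The ODE system $u''=v^p$, $v''=u^q$ has a solution proportional to $(T-t)^{-\alpha}$, $(T-t)^{-\beta}$, and \eqref{curve} reads $\beta=n-1$.

Let $u_0,v_0\in C^1(\R^n)$ and $u_1,v_1\in C(\R^n)$. The solutions $u^{\rm lin},v^{\rm lin}$ of the linear problems with these data are continuous. By a solution of \eqref{sys} we mean a continuous solution of Duhamel's equations; classical solutions are included. Contraction and Gronwall's inequality give a unique solution on a maximal domain
\[
\Omega=\{(t,x):\ 0\le t<T(x)\},
\]
where $T(x)>0$ is the supremum of the $t$ for which there is a solution on $J(t,x)$. Either $T\equiv\infty$, or $T$ is $1$-Lipschitz (cf.\ \cite{Alinhac}). In the latter case, $x_0$ is called \emph{non-characteristic} if there is $k\in(0,1)$ such that $T(x)\ge T(x_0)-k|x-x_0|$ for all $x$.

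\begin{theorem}[\textbf{Blow-up rate}]\label{T1}
Let $F_1,F_2$ be admissible and let $\beta\ge n-1$. If $x_0$ is non-characteristic, then
\[
u(t,x)\approx(T(x_0)-t)^{-\alpha},\qquad v(t,x)\approx(T(x_0)-t)^{-\beta}
\]
for all $t<T(x_0)$ close to $T(x_0)$ and all $|x-x_0|\le T(x_0)-t$. If $T$ attains a finite minimum $T_*$ and $u^{\rm lin},v^{\rm lin}$ are bounded for $t\le T_*$, then, as $t\uparrow T_*$,
\[
\|u(t,\cdot)\|_{L^\infty}\approx(T_*-t)^{-\alpha},\qquad \|v(t,\cdot)\|_{L^\infty}\approx(T_*-t)^{-\beta}.
\]
\end{theorem}

The additional hypotheses hold for every non-global solution with compactly supported data if $F_1,F_2$ vanish at $u=v=0$. Off the critical curve we can also treat characteristic points.

\begin{theorem}[\textbf{Universal estimate}]\label{T2}
Let $F_1,F_2$ be admissible and let $\beta>n-1$.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item Let $w\in\overline\Omega$, $t_w\le T_0$, and $|u^{\rm lin}|+|v^{\rm lin}|\le M$ on $J(w)$. Then
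\[
|u(z)|\le C\rho(w-z)^{-\alpha},\qquad |v(z)|\le C\rho(w-z)^{-\beta}
\]
whenever $t_z\ge0$ and $w-z\in\Gamma$. The constant depends only on $n,p,q,\kappa_1,\kappa_2,C_0,T_0,M$.
\item If $T\not\equiv\infty$, then $|T(x)-T(x')|<|x-x'|$ for all $x\ne x'$, and the non-characteristic points are dense in $\R^n$.
\item For each $x$, the time $T(x)\in(0,\infty]$ depends continuously on the data in $(C^1_{\rm loc}\times C_{\rm loc})^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{Faster blow-up}]\label{T3}
Let $\beta<n-1$ and $N>0$. There are admissible $F_1,F_2$ and data in $C_0^\infty(\R^n)$ such that $\min T=T(0)=1$ and
\[
\lim_{t\uparrow1}(1-t)^N\|u(t,\cdot)\|_{L^\infty(|x|\le1-t)}=\lim_{t\uparrow1}(1-t)^N\|v(t,\cdot)\|_{L^\infty(|x|\le1-t)}=\infty .
\]
\end{theorem}

\begin{example}
The condition $\beta\ge n-1$ is void for $n=1$. It reads $q(p-2)\le3$ for $n=2$, and $q(p-1)\le2$ for $n=3$.
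\begin{enumerate}[leftmargin=*]
\item Theorems \ref{T1} and \ref{T2} apply to \eqref{pq} everywhere on and below \eqref{fujita}. They also apply to the nonlinearities $|v|^p\mu_1(|v|)$, $|u|^q\mu_2(|u|)$ of \cite{DR}, where $s\mu_j'(s)\lesssim\mu_j(s)$, if the moduli are continued as bounded increasing functions.
\item The choices $\kappa_1=\kappa_2=0$ and $\kappa_1>0=\kappa_2$ (or the reverse) give the undamped system and Nakao's problem. Theorem \ref{T1} includes the quadratic systems in $\R^3$ and the cubic systems in $\R^2$.
\item Taking $u=v$, we obtain the same results for \eqref{single}, also with a continuous coefficient in front of $|u|^p$ which lies between two positive constants.
\end{enumerate}
\end{example}

\begin{remark}
The nonlinearities in Theorem \ref{T3} depend on $(t,x)$. Thus \eqref{curve} is sharp in the class \eqref{growth}, but we make no claim about pure powers beyond it. We also leave open the dimensions $n\ge4$, and Theorem \ref{T2} for $\beta=n-1$.
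\end{remark}

\section{Proofs of main results}

\subsection{Reduction to one integral relation}
The fundamental solution of $\Box=\partial_t^2-\Delta$ is a positive measure $\nu$. It equals $\frac12\one_\Gamma\,dz$ for $n=1$, $(2\pi\rho)^{-1}\one_\Gamma\,dz$ for $n=2$, and $dx/(4\pi|x|)$ on $\{t=|x|\}$ for $n=3$. It is Lorentz invariant, and
\[
\nu(\lambda B)=\lambda^2\nu(B),\qquad \nu*\nu=c_n\rho^{3-n}\one_\Gamma\,dz .
\]
The fundamental solution of $\Box+\kappa\partial_t$ is
\begin{equation}\label{damped}
\nu_\kappa=e^{-\kappa t/2}\Big(\nu+\sum_{j\ge1}(\kappa/2)^{2j}\nu^{*(j+1)}\Big).
\end{equation}
The series has a nondecreasing density, because $\nu*\nu$ has one. By the method of descent, the image of $\nu_\kappa$ under $(t,x)\mapsto(t,\omega\cdot x)$, $|\omega|=1$, is the one-dimensional kernel $\frac12e^{-\kappa t/2}I_0(\kappa\rho/2)\one_\Gamma\le\frac12\one_\Gamma$. Hence, for $\kappa\ge0$ and $h\ge0$,
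\begin{equation}\label{descent}
\int h(t)\,d\nu_\kappa\le\int_0^\infty t\,h(t)\,dt,\qquad
\int_{t\le\tau}h(t-\omega\cdot x)\,d\nu_\kappa\le\tau\int_0^\infty h(s)\,ds .
\end{equation}

\begin{lemma}\label{Lcont}
If $w$ lies on the graph of $T$ and $J(w)\setminus\{w\}\subset\Omega$, then $|u|+|v|$ is unbounded on $J(w)\setminus\{w\}$.
\end{lemma}
\begin{proof}
Suppose that it is bounded. For $t_1<t_w$, let $(u^1,v^1)$ be the linear solution plus the Duhamel integral over the times before $t_1$. This pair is continuous on $J(w+\e e)$ for small $\e$. On $J(w)$ it is bounded by a number $M'$ independent of $t_1$, so it is bounded by $2M'$ on $J(w+\e e)$ for small $\e$. If $t_w-t_1+\e$ is small in terms of $M'$, contraction extends the solution to $J(w+\e e)$. This contradicts the definition of $T$.
\end{proof}

Let $\chi$ be the indicator function of $\{t\ge0\}$, and put
\[
f=(F_1+C_0+1)\chi,\quad g=(F_2+C_0+1)\chi,\quad U=\nu_{\kappa_1}*f,\quad V=\nu_{\kappa_2}*g,
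\]
where $F_1,F_2$ are evaluated along the solution. We always work in a union of backward cones on which $t\le T_0$ and $|u^{\rm lin}|+|v^{\rm lin}|\le M$. There, \eqref{growth} gives
\begin{equation}\label{UV}
|u\chi-U|+|v\chi-V|\lesssim\chi,\qquad f\approx\chi+V^p,\qquad g\approx\chi+U^q,
\end{equation}
with constants as in Theorem \ref{T2}(i).

Given a base point $w$, \emph{we regard these functions as functions of $y=w-z$}. The past of $w$ then becomes $\Gamma$, and $\chi$ becomes nonincreasing. For Borel functions $h\ge0$ we put
\[
Eh(y)=\int h(y+y')\,d\nu(y'),\qquad \T h=E\big((Eh)^p\big).
\]
By \eqref{damped}, $V\approx Eg+\phi_0$ with $\phi_0\ge0$ nonincreasing, and similarly for $U$. Since $E$ preserves monotonicity, \eqref{UV} yields
\begin{equation}\label{one}
U\gtrsim\T g,\qquad g\approx(\T g)^q+\phi\quad\text{with $\phi\ge0$ nonincreasing.}
\end{equation}
Note that $h\mapsto(\T h)^{1/p}$ is subadditive, by Minkowski's inequality.

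For $y,y'\in\Gamma$ define the hyperbolic distance $d_H$ by $\cosh d_H(y,y')=\langle y,y'\rangle/(\rho(y)\rho(y'))$. We call two points \emph{close} if $d_H(y,y')$ and $|\log(\rho(y)/\rho(y'))|$ are bounded by a fixed constant. The measure $\rho^{-n-1}dy$ is the product of $d\rho/\rho$ and the volume of hyperbolic space. So there is $c>0$ such that
\[
\psi(y,y')=c\exp\Big(-\frac\alpha2\Big|\log\frac{\rho(y)}{\rho(y')}\Big|-n\,d_H(y,y')\Big)
\]
is a probability density in $y'$ for this measure. We define
\[
\A_\gamma h(y)=\rho(y)^{-\gamma}\int_\Gamma\psi(y,y')\rho(y')^{\gamma}h(y')\,\frac{dy'}{\rho(y')^{n+1}} .
\]
These operators commute with dilations and Lorentz transformations.

\begin{lemma}\label{Lav}
For $h\ge0$ the following statements hold in $\Gamma$.
\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]
\item If $y,y'$ are close, then $\A_\gamma h(y)\approx\A_\gamma h(y')$. If all points of $Q$ are close to $y$, then $\int_Qh\lesssim\rho(y)^{n+1}\A_\gamma h(y)$. Moreover, $E\A_\gamma h\gtrsim\rho^2\A_\gamma h$.
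\item $\A_\alpha h(\lambda y)\lesssim\lambda^{-\alpha/2}\A_\alpha h(y)$ for $\lambda\ge1/2$.
\item If $h$ is nonincreasing, then $h\lesssim\A_\gamma h$.
\item $(\A_\gamma h)^m\le\A_{m\gamma}(h^m)$ for $m\ge1$, and $\T\A_{\beta+2}h\le\A_\alpha\T h$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two claims in (a), and (b), follow from the form of $\psi$. For the last claim in (a), integrate over $0\preceq y'\preceq y$; this set has $\nu$-measure $\approx\rho(y)^2$, and $y+y'$ is close to $y$. For (c), take $Q=\{y/2\preceq y'\preceq y\}$ in (a). The first claim in (d) is Jensen's inequality.

Let $S_r$ be the mean over hyperbolic spheres of radius $r$ inside each hyperboloid $\rho={\rm const}$. The operators $S_r$ commute with one another \cite{Helgason}, with dilations, and with multiplication by $\rho$. By invariance, there are positive measures $m_1,m_2$ such that
\[
Eh(y)=\rho(y)^2\int(S_rh)(\lambda y)\,dm_1(\lambda,r),\qquad
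\A_\gamma h(y)=\int\lambda^\gamma(S_rh)(\lambda y)\,dm_2(\lambda,r).
\]
Tonelli's theorem gives $E\A_{\gamma+2}=\A_\gamma E$. Since $p\beta=\alpha+2$, we conclude that
\[
\T\A_{\beta+2}h=E\big((\A_\beta Eh)^p\big)\le E\A_{\alpha+2}\big((Eh)^p\big)=\A_\alpha\T h.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lmass}
Let the base point $w$ lie in $\Omega$, and put $G=\A_{\beta+2}g$. For all $p,q>1$ we have
\[
(\A_\alpha\T g)^q+\phi\lesssim G\lesssim\rho^{-\beta-2}\quad\text{in }\Gamma .
\]
\end{lemma}
\begin{proof}
The function $G$ is finite, because $\rho^{\beta+2}g$ is bounded. The first inequality follows from \eqref{one} and Lemma \ref{Lav}(c),(d). Then (d) and (a) give $G\gtrsim(\T G)^q\gtrsim(\rho^{2p+2}G^p)^q$. Hence $G\lesssim\rho^{-q\alpha}$.
\end{proof}

\subsection{Estimates for the iterated kernel}
In this subsection $n\in\{2,3\}$. Disintegrating $\nu\otimes\nu$ with respect to the sum of the variables, we write
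\[
\iint\Phi(y,y+y')\,d\nu(y)\,d\nu(y')=c_n\int_\Gamma\rho(a)^{3-n}\int\Phi(y,a)\,d\pi_a(y)\,da .
\]
Here $\pi_a$ is a probability measure on $\{0\preceq y\preceq a\}$, equivariant under dilations and Lorentz transformations. For $n=3$, $\pi_e$ is uniform on the sphere $\{t=|x|=1/2\}$. For $n=2$, it is a multiple of $dy/(\rho(y)\rho(e-y))$. With $\xi=t-|x|$, $\zeta=t+|x|$ and the polar angle $\varphi$, this means
\begin{equation}\label{pi}
d\pi_e=c\,\frac{(\zeta-\xi)\,d\xi\,d\zeta\,d\varphi}{\sqrt{\xi(1-\xi)\zeta(1-\zeta)}},\qquad0<\xi<\zeta<1 .
\end{equation}
Every finite measure $m$ on $\R^{1+n}$ satisfies $m(\R^{1+n})^P\le P\int m\{t\le t_a\}^{P-1}dm(a)$ for $P>1$. We apply this to the measure whose total mass is $Eh(y)$. For bounded $h\ge0$ with bounded support and for any Borel set $B$, we get
\begin{equation}\label{basic}
\int_B(Eh)^P\,d\nu\lesssim\int_\Gamma h(a)\rho(a)^{3-n}\int_B\big(E(h\one_{\{t\le t_a\}})\big)^{P-1}d\pi_a\,da .
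\end{equation}
We put $A(a,b)=(\langle a,b\rangle^2-\rho(a)^2\rho(b)^2)^{1/2}$, so that $A(e,b)=|x_b|$. We use the parameters
\[
\ell=\sigma=1\ \ (n=3),\qquad 1<\ell<2,\ \ \sigma=\frac{\ell-1}{2\ell}\ \ (n=2),\qquad\vartheta=\frac{2\sigma}{n+1}.
\]

\begin{lemma}\label{Lker}
Let $a\in\Gamma$, $h\ge0$ and $\eta,\lambda>0$.
\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]
\item $\pi_a\{t\le\eta t_a\}\lesssim\eta^{1/3}$. If $n=2$, also $\pi_a\{\rho\le\eta\rho(a)\}\lesssim\eta$.
\item For $s=\sigma$ and for $s=(n-1)/2$,
\[
\|Eh\|_{L^\ell(\pi_a)}\lesssim\rho(a)^{2s+1-n}\int_\Gamma h(b)A(a,b)^{-s}\,db .
\]
\item Let $S(a,\lambda)=\{b\in\Gamma:\ t_b\le t_a,\ A(a,b)\le\lambda\}$. Then $\langle a,b\rangle\le\rho(a)^2+\lambda$ on this set, and $|S(a,\lambda)|\lesssim\min\{\lambda^{(n+1)/2},\rho(a)^{1-n}\lambda^n\}$. Consequently,
\begin{equation}\label{hedberg}
I_h(a):=\int_{\Gamma\cap\{t_b\le t_a\}}h(b)A(a,b)^{-\sigma}db\lesssim\|h\|_{L^\infty}^{\vartheta}\|h\|_{L^1}^{1-\vartheta}.
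\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
We map $a$ to $e$ by a dilation and a Lorentz transformation. After a rotation, the function $t/t_a$ becomes $t-kx_1$ with $0\le k<1$.

(a) The first set lies in $\{|x|\le t\le|x_1|+\eta\}$. For $n=3$ its probability is at most $2\eta$. For $n=2$ its part in the support of $\pi_e$ has volume $\lesssim\eta$, and the density of $\pi_e$ is in $L^{3/2}$; we apply H\"older's inequality. For the second claim we use $\zeta-\xi\le\sqrt{\zeta(1-\xi)}$ in \eqref{pi}:
\[
\pi_e\{\xi\zeta\le\eta^2\}\lesssim\int_0^1\int_0^{\eta^2/\zeta}\frac{d\xi\,d\zeta}{\sqrt{\xi(1-\zeta)}}=2\pi\eta .
\]

(b) For $n=3$, the formula for radial waves shows that $\pi_e*\nu$ has density at most $1/(4\pi|x|)$. This is the claim.

Let $n=2$ and $r=|x_b|$. By Minkowski's inequality it suffices to prove
\begin{equation}\label{two}
\int|\langle b-y,b-y\rangle|^{-\ell/2}d\pi_e(y)\lesssim\min\{r^{(1-\ell)/2},r^{-\ell/2}\}.
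\end{equation}
Measuring $\varphi$ from $x_b$, we have $\langle b-y,b-y\rangle=X\cos^2(\varphi/2)+Y\sin^2(\varphi/2)$, where $X=(\xi_b-\xi)(\zeta_b-\zeta)$ and $Y=(\xi_b-\zeta)(\zeta_b-\xi)$. With $s=\tan(\varphi/2)$, the integral in $\varphi$ equals
\[
2\int_\R|X+Ys^2|^{-\ell/2}(1+s^2)^{\ell/2-1}ds\le2\int_\R|X+Ys^2|^{-\ell/2}|s|^{\ell/2-1}ds\lesssim|XY|^{-\ell/4},
\]
where the last step is a rescaling of $s$. So the left side of \eqref{two} is
\[
\lesssim\int_0^1\!\!\int_0^1|\zeta-\xi|\,m(\xi)m(\zeta)\,d\xi\,d\zeta,\qquad m(\xi)=\frac{|(\xi-\xi_b)(\xi-\zeta_b)|^{-\ell/4}}{\sqrt{\xi(1-\xi)}} .
\]
Since $\zeta_b-\xi_b=2r$, the rearrangement inequality gives
\[
\int_0^1m\lesssim\int_0^1(s\max\{s,r\})^{-\ell/4}s^{-1/2}ds\lesssim\begin{cases}r^{(1-\ell)/2},&r\le1,\\ r^{-\ell/4},&r\ge1.\end{cases}
\]
This proves \eqref{two} for $r\ge1$. For $r\le1$ we use in addition $|\zeta-\xi|\le|\zeta-\xi_b|^{\ell/4}+|\xi-\xi_b|^{\ell/4}$ and $\int_0^1|\xi-\xi_b|^{\ell/4}m(\xi)\,d\xi\lesssim1$.

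(c) The set lies in $\{|x|\le\lambda,\ |x|\le t\le1+|x_1|\}$. Hence $t\le1+\lambda$ on it, and its volume is $\lesssim\lambda^n$. For $\lambda\ge1$ we also have $|x|^2-x_1^2\le3\lambda$, so the volume is $\lesssim\lambda^{(n+1)/2}$. Splitting the integral at $A=\lambda$ gives
\[
I_h(a)\lesssim\|h\|_{L^\infty}\lambda^{(n+1)/2-\sigma}+\|h\|_{L^1}\lambda^{-\sigma}.
\]
Optimizing in $\lambda$ yields \eqref{hedberg}.
\end{proof}

\subsection{Universal estimate}
The next proposition says that the ratio of a function to its average improves after one passage through the system.

\begin{proposition}\label{Pharnack}
Let $\beta>n-1$. There is $\theta\in[0,1/q)$ with the following property. If $g\ge0$ is a Borel function, $G=\A_{\beta+2}g$ is finite, and $g\le HG$ in $\Gamma$ with $H\ge1$, then
\[
\T g\le C(n,p,q)\,H^\theta\A_\alpha\T g\quad\text{in }\Gamma .
\]
\end{proposition}
\begin{proof}
For $n=1$ the function $\T g$ is nonincreasing, so Lemma \ref{Lav}(c) gives the claim with $\theta=0$. Let $n\ge2$ and $\theta=\vartheta(p-1)$. If $n=3$, then $q(p-1)<2$; hence $p-1<1=\ell$ and $q\theta<1$. If $n=2$, then $q(p-2)<3$; hence $p<3$. As $\ell\downarrow\max\{1,p-1\}$, the number $\theta$ tends to $\max\{p-2,0\}/3$. So we can again fix $\ell>p-1$ with $q\theta<1$. In both cases
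\begin{equation}\label{sign}
3-n+(2\sigma+1-n)(p-1)\ge0 .
\end{equation}
Let $\Lambda=\{1\le\delta<2\}$. We shall prove
\begin{equation}\label{layer}
\T(g\one_\Lambda)(se)\lesssim H^\theta\,\T G(e/2)\qquad\text{for }0\le s\le1 .
\end{equation}
This suffices. Indeed, $e+\cG$ is the union of the layers $2^m\Lambda$, $m\ge0$. We apply \eqref{layer} to $g(2^m\cdot)$ with $s=2^{-m}$, and then Lemma \ref{Lav}(d),(b):
\[
\T(g\one_{2^m\Lambda})(e)\lesssim H^\theta\,\T G(2^{m-1}e)\lesssim2^{-m\alpha/2}H^\theta\A_\alpha\T g(e).
\]
Summing the $p$-th roots proves the proposition at $e$, and by invariance at every point.
\smallskip

\emph{Step 1: plates.} For $i\ge0$ put $R=2^i$, $\Lambda_i=\Lambda\cap\{R\le t<2R\}$ and $g_i=g\one_{\Lambda_i}$. On $\Lambda_i$ we have $\rho^2\approx R$. Divide the unit sphere into pieces of diameter $\lesssim R^{-1/2}$ and measure $\approx R^{-(n-1)/2}$. According to the direction $\omega_a=x_a/|x_a|$, this divides $\Lambda_i$ into plates $Q$ with $|Q|\approx R^{(n+1)/2}$. Put $N(Q,Q')=1+R\,d^2$, where $d$ is the distance between the two pieces of the sphere. From the identity
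\begin{equation}\label{product}
\langle a,b\rangle=\delta(a)t_b+\delta(b)|x_a|+\tfrac12|x_a||x_b||\omega_a-\omega_b|^2
\end{equation}
we see that $\langle a,b\rangle\approx R\,N(Q,Q')$ for $a\in Q$, $b\in Q'$. In particular, the points of one plate are close. If $G_Q$ denotes a value of $G$ on $Q$, Lemma \ref{Lav}(a) gives
\begin{equation}\label{plate}
\sup_Qg\lesssim HG_Q,\qquad\int_Qg\lesssim R^{(n+1)/2}G_Q .
\end{equation}
Also, for given $Q$ and $L\ge1$, there are $\lesssim L^{(n-1)/2}$ plates $Q'$ with $N(Q,Q')\le L$.
\smallskip

\emph{Step 2: one pair of scales.} Let $B_0=\{t<2\}$ and $B_j=\{2^j\le t<2^{j+1}\}$ for $j\ge1$. The function $Eg_i(se+\cdot)$ vanishes on $B_j$ if $j>i$. We claim that for some $\e>0$ and all $j\le i$,
\begin{equation}\label{scales}
\int_{B_j}Eg_i(se+y)^p\,d\nu(y)\lesssim2^{-\e(i-j)}H^\theta X_i^p,\qquad X_i^p:=R^{p+1}\sum_{Q\subset\Lambda_i}G_Q^p .
\end{equation}
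We apply \eqref{basic} to $g_i(se+\cdot)$. Fix $a\in Q$, and write $a'=a-se$, $b'=b-se$. A point $b\in Q'$ contributes to the inner integral in \eqref{basic} only if some $y\in B_j\cap\cG$ satisfies $y\preceq a$ and $y\preceq b$. Then $2\langle a,y\rangle\le\rho(a)^2+\rho(y)^2\le2\rho(a)^2\lesssim R$, and $\delta(y)\le2$. For $j\ge2$, \eqref{product} gives $|\omega_a-\omega_y|^2\lesssim2^{-j}$, and the same holds for $b$. Therefore only plates with $N(Q,Q')\le C2^{i-j}$ contribute. For $j\le1$ this restriction is void. Put
\[
W_Q=\sum_{Q':\,N(Q,Q')\le C2^{i-j}}N(Q,Q')^{-(n-1)/2}G_{Q'}\ \ge G_Q .
\]
We estimate the $L^\ell(\pi_{a'})$ norm of the contributing part in two pieces. Let $N_0$ be a large constant. If $N(Q,Q')\ge N_0$, then
\[
A(a',b')\ge\langle a',b'\rangle-\rho(a')\rho(b')\ge\langle a,b\rangle-12R\gtrsim R\,N(Q,Q').
\]
By \eqref{plate} and Lemma \ref{Lker}(b) with the exponent $(n-1)/2$, these plates contribute $\lesssim RW_Q$. There are boundedly many other plates, and $G_{Q'}\approx G_Q$ for them. By Lemma \ref{Lker}(b) with the exponent $\sigma$, \eqref{hedberg} and \eqref{plate}, they contribute
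\[
\lesssim\rho(a')^{2\sigma+1-n}H^\vartheta G_QR^{(n+1)/2-\sigma}.
\]
Next, $\pi_{a'}(B_j)\lesssim2^{-(i-j)/3}$. This is trivial for $i=0$, and for $i\ge1$ it follows from Lemma \ref{Lker}(a), as $t_{a'}\ge R/2$. We now use H\"older's inequality in $\pi_{a'}$, the bound $\rho(a')\lesssim R^{1/2}$, and \eqref{sign}. They show that $\rho(a')^{3-n}$ times the inner integral in \eqref{basic} is
\[
\lesssim2^{-2\e(i-j)}H^\theta R^{(3-n)/2}(RW_Q)^{p-1},\qquad\e=\frac16\Big(1-\frac{p-1}\ell\Big).
\]
After integration against $g(a)\,da$, the left side of \eqref{scales} is
\[
\lesssim2^{-2\e(i-j)}H^\theta R^{p+1}\sum_QG_QW_Q^{p-1}.
\]
The symmetric matrix which defines $W_Q$ has row sums $\lesssim1+i-j$. By Schur's test, $\|W\|_{\ell^p}\lesssim(1+i-j)\|(G_Q)\|_{\ell^p}$. Now \eqref{scales} follows from H\"older's inequality.
\smallskip

\emph{Step 3: summation.} By the inequalities of Minkowski and Young,
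\[
\T(g\one_\Lambda)(se)\lesssim H^\theta\sum_j\Big(\sum_{i\ge j}2^{-\e(i-j)/p}X_i\Big)^p\lesssim H^\theta\sum_iX_i^p\approx H^\theta\int_\Lambda(\rho^2G)^p\rho^{1-n}\,da .
\]
For fixed $x$, the points $(|x|+\delta,x)$ with $1/2\le\delta\le2$ are close, and $\rho^2\approx1+|x|$ at them. The projection of $\one_{\{\delta\le1\}}\nu$ to $\R^n$ has density $\gtrsim(1+|x|)^{(1-n)/2}$. Hence the last integral is
\[
\lesssim\int(\rho^2G)^p(e/2+y)\,d\nu(y)\lesssim\T G(e/2),
\]
by Lemma \ref{Lav}(a). This proves \eqref{layer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) We may assume $w\in\Omega$ and pass to the limit afterwards. Take $w$ as base point. Then $g$ is bounded by a multiple of $\chi$, while $G\gtrsim\chi$ by Lemma \ref{Lav}(c). So there is a least finite $H\ge1$ with $g\le HG$. By \eqref{one}, Proposition \ref{Pharnack} and Lemma \ref{Lmass},
\[
g\lesssim H^{q\theta}(\A_\alpha\T g)^q+\phi\lesssim H^{q\theta}G .
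\]
Thus $H\lesssim H^{q\theta}$, and so $H\lesssim1$. We have obtained the Harnack inequality $g\lesssim G$. By Lemma \ref{Lmass}, $g\lesssim\rho^{-\beta-2}$, and \eqref{UV} gives $U\lesssim\rho^{-\alpha}$.

Recall that $V\approx Eg+\phi_0$. We have $E(\rho^{-\beta-2})=C\rho^{-\beta}$. The constant is finite, because $\beta>n-1$ and $\rho(e+y)^2\ge(1+\delta(y))(1+|x_y|)$. Since $\phi_0$ is nonincreasing and $\phi_0^p\lesssim f$, we also have $\rho(y)^2\phi_0(y)^p\lesssim U(y/2)\lesssim\rho(y)^{-\alpha}$. Hence $V\lesssim\rho^{-\beta}$, and (i) follows from \eqref{UV}.
\smallskip

(ii) Suppose that the graph of $T$ contains two points on a light-like line. Let $w'$ be the upper one, and let $w$ be the lowest point of that line on the graph. Then $J(w)\setminus\{w\}\subset\Omega$. Otherwise the graph would contain a point $w''\preceq w$ off the line, and $w'-w''$ would be time-like, although $T$ is $1$-Lipschitz.

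Take $w$ as base point, write $w'-w=c(1,\omega)$, and put $\xi(y)=t_y-\omega\cdot x_y$. Then $\rho(w'-z)^2\ge2c\,\xi(y)$. For $0<s\le1$ let $U^*(s)$ and $V^*(s)$ be the suprema of $1+U$ and $1+V$ over $\Gamma\cap\{\xi\ge s\}$. By (i) at $w'$,
\[
U^*(s)\lesssim s^{-\alpha/2},\qquad V^*(s)\lesssim s^{-\beta/2}.
\]
For $0<\tau\le1/2$, the functions $f,g$ are bounded on $\cG\cap\{t\ge\tau\}$. Hence \eqref{descent} gives
\begin{equation}\label{volterra}
U^*(s)\le C_\tau+C\tau\int_s^1(V^*)^p,\qquad V^*(s)\le C_\tau+C\tau\int_s^1(U^*)^q,
\end{equation}
with $C$ independent of $\tau$. We insert the bounds above for $p-1$ and $q-1$ of the factors. Since $\beta\ge\alpha$, the function $Y=U^*+s^{(\beta-\alpha)/2}V^*$ satisfies
\[
Y(s)\le2C_\tau+C'\tau\int_s^1Y(r)\,\frac{dr}r .
\]
By Gronwall's inequality, $U^*(s)\le2C_\tau s^{-C'\tau}$. Choose $\tau$ with $qC'\tau<1$. Then \eqref{volterra} shows that $V^*$ is bounded, and then that $U^*$ is bounded. This contradicts Lemma \ref{Lcont} and proves the strict inequality.

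Given a ball $B(x_0,r)$, compactness now yields $k\in(0,1)$ with $T(x)>T(x_0)-kr$ on its boundary. So $T(x)+k|x-x_0|$ attains its minimum over the ball at an interior point $x_1$, and $T(x)\ge T(x_1)-k|x-x_1|$ near $x_1$. With a larger $k<1$ this holds for all $x$: we use the strict inequality and compactness for $|x-x_1|\le2T(x_1)$, and $T>0$ elsewhere. Thus $x_1$ is non-characteristic.
\smallskip

(iii) Let a sequence of data converge, and let $T_j$ be the corresponding blow-up times. The linear solutions converge locally uniformly, so Gronwall's inequality gives $\liminf T_j(x)\ge T(x)$. Suppose that $T_j(x)>t_2>t_1>T(x)$ along a subsequence. By (i), these solutions are uniformly bounded on $J(t_1,x)$. By Gronwall's inequality they converge there to a solution with the limiting data. This contradicts $t_1>T(x)$.
\end{proof}

\subsection{Blow-up rate}
On the critical curve the gain $q\theta<1$ is lost. We replace it by showing that $g$ cannot concentrate along a light ray.

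\begin{lemma}\label{Lcrit}
Let $\beta=n-1$. Let $h$ have bounded support in $\cG$, with $0\le h\le K$ and $\int h\le1$. Then $\T h(0)\lesssim K^{1/q}$. Moreover, $\T h(0)=o(K^{1/q})$ along any sequence of such pairs $(h,K)$ for which $K\to\infty$ and
\begin{equation}\label{noconc}
\sup_{|\omega|=1}\int_{\{t-\omega\cdot x\le s\}}h\to0\quad\text{as }s\to0,\text{ uniformly along the sequence.}
\end{equation}
\end{lemma}
\begin{proof}
Here $1/q=((n-1)p-2)/(n+1)$. We have $1<p\le2$ if $n=3$, and $2<p\le3$ if $n=2$. Let $1<P\le2$ if $n=3$, and let $2<P<3$, $\ell=P-1$ if $n=2$. In \eqref{basic} we apply H\"older's inequality and Lemma \ref{Lker}(b). The powers of $\rho(a)$ cancel, and \eqref{hedberg} gives
\begin{equation}\label{LP}
\int(Eh)^Pd\nu\lesssim\sup_aI_h(a)^{P-1}\lesssim K^{\vartheta(P-1)}=K^{((n-1)P-2)/(n+1)}.
\end{equation}
We claim that \eqref{noconc} implies $\sup_aI_h(a)=o(K^\vartheta)$. Put $\lambda=K^{-2/(n+1)}$ and fix a large $L$. The region $A>L\lambda$ contributes at most $L^{-\sigma}K^\vartheta$. By \eqref{hedberg}, it remains to show that $\int_{S(a,L\lambda)}h\to0$ uniformly in $a$. If $\rho(a)^2\ge\lambda^{1/2}$, this integral is $\lesssim L^n\lambda^{(n-1)/4}$ by Lemma \ref{Lker}(c). Otherwise, write $x_a=|x_a|\omega$ and $\xi=t_b-\omega\cdot x_b$. On $S(a,L\lambda)$ we have
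\[
\xi^2\le2t_a\xi\le4\langle a,b\rangle\le4(\lambda^{1/2}+L\lambda),
\]
so \eqref{noconc} applies. This proves the claim. Taking $P=p$ proves the lemma unless $n=2$ and $p=3$.

In that case write $h(y)=K\tilde h(K^{1/3}y)$. Then $\tilde h\le1$, $\int\tilde h\le1$, and $\int(Eh)^Pd\nu=K^{(P-2)/3}\int(E\tilde h)^Pd\nu$ for every $P$. Strichartz's inequality \cite{Str} in $\R^{1+2}$ states that $\|E\tilde h\|_{L^6}\lesssim\|\tilde h\|_{L^{6/5}}$. Lemma \ref{Lker}(a) gives $\int_{\rho\le\eta}E\tilde h\,d\nu\lesssim\eta$. Therefore
\[
\nu\{E\tilde h>s\}\lesssim\inf_{\eta>0}\big(\eta^{-1}s^{-6}+\eta s^{-1}\big)\lesssim s^{-7/2}.
\]
It follows that $\int(E\tilde h)^3d\nu\le L^{1/2}\int(E\tilde h)^{5/2}d\nu+CL^{-1/2}$ for all $L>0$. Both assertions now follow from the case $P=5/2$ of \eqref{LP} and of the claim.
\end{proof}

\begin{proposition}\label{Pcone}
Let $\beta\ge n-1$, $0<k<1$ and $d(t,x)=t_0-t-k|x-x_0|$ with $t_0\le T_0$. Suppose that $\{d>0,\ t\ge0\}\subset\Omega$, and that $|u^{\rm lin}|+|v^{\rm lin}|\le M$ on this set. Then $U\le Cd^{-\alpha}$ and $V\le Cd^{-\beta}$ on it. The constant depends only on $k$ and on the quantities in Theorem \ref{T2}{\rm(i)}.
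\end{proposition}
\begin{proof}
For $\beta>n-1$ we apply Theorem \ref{T2}(i) with $w=z+d(z)e$. Let $\beta=n-1$. By lowering $t_0$ slightly, we may assume that $\{d\ge0,\ t\ge0\}\subset\Omega$. It suffices to bound $K=\max d^{\beta+2}g$; the claims then follow from \eqref{UV} and \eqref{descent}. Lemmas \ref{Lmass} and \ref{Lav}(a), with $w=z+d(z)e$, give
\begin{equation}\label{balls}
\phi(z)\lesssim d(z)^{-\beta-2},\qquad\int_{B(z,d(z)/4)}g\lesssim d(z)^{n-1-\beta}=1 .
\end{equation}
Suppose that $K\to\infty$ along a sequence of solutions and cones. Let $z$ be a maximum point. In terms of the original variables, put
\[
h(y)=d(z)^{\beta+2}g(z-d(z)y),\qquad h_i=h\one_{\cG\cap\{2^i\le1+t<2^{i+1}\}}\quad(i\ge0).
\]
For $y\in\cG$ we have $d(z-d(z)y)\ge(1+(1-k)t_y)d(z)$. If also $t_y\le1/4$, then $d(z+d(z)y)\ge d(z)/2$. Covering by boundedly many balls as in \eqref{balls}, and using \eqref{one}, we obtain
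\begin{equation}\label{rescaled}
h_i\lesssim2^{-i(n+1)}K,\qquad\int h_i\lesssim1,\qquad\int_{\Gamma\cap\{t\le1/4\}}\T h(-y)^q\,dy\lesssim1,\qquad K\lesssim\T h(0)^q+1 .
\end{equation}

We verify \eqref{noconc} for $h_i$, with $i$ fixed. Put $\xi=t-\omega\cdot x$, $h'=h_i\one_{\{\xi\le s\}}$ and $m=\int h'$. For dyadic $\eta\in[s,1/16]$ consider the sets
\[
Y_\eta=\big\{1/8\le t\le1/4,\ \ \eta\le\xi<2\eta,\ \ |x-(\omega\cdot x)\omega|^2\le\eta/16\big\}.
\]
They are disjoint subsets of $\Gamma$, with $|Y_\eta|\approx\eta^{(n+1)/2}$ and $\rho^2\ge\eta/16$ on $Y_\eta$. Let $y\in Y_\eta$. The formula for $\nu*\nu$ gives $EEh'(-y)\gtrsim m\eta^{(3-n)/2}$. The function $Eh'(-y+\cdot)$ vanishes outside $\{t\le2^{i+1},\ \xi\le3\eta\}$, and this set has $\nu$-measure $\lesssim2^i\eta$ by \eqref{descent}. By H\"older's inequality,
\[
\T h(-y)^q\ge c_i\big(m^p\eta^{(3-n)p/2+1-p}\big)^q=c_i\,m^{pq}\eta^{-(n+1)/2}.
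\]
We integrate over $Y_\eta$ and sum over $\eta$. By \eqref{rescaled}, $m^{pq}\log(1/s)\le C_i$ for small $s$, which proves \eqref{noconc}.

By Lemma \ref{Lcrit}, $K^{-1/q}\T h_i(0)$ is $\lesssim2^{-i(n+1)/q}$ and tends to $0$ for each $i$. Summing the $p$-th roots, we get $\T h(0)^q=o(K)$. This contradicts the last inequality in \eqref{rescaled}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The upper bounds at $x_0$ follow from Proposition \ref{Pcone}. For the upper bounds in $L^\infty$ we apply it with $k=1/2$ and all vertices $(T_*,x)$. A minimum point of $T$ is non-characteristic. So only the pointwise lower bounds remain.

Take $w=(T(x_0),x_0)$ as base point. Let $U^*(r)$ and $V^*(r)$ now be the suprema of $1+U$ and $1+V$ over $\cG\cap\{t\ge r\}$. We know that $U^*\lesssim r^{-\alpha}$ and $V^*\lesssim r^{-\beta}$ for $r\le t_w$.
\smallskip

\emph{Step 1: a large value at each scale.} By \eqref{descent},
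\[
U^*\le\bar U:=C+C\int_r^{t_w}s\,V^*(s)^p\,ds,\qquad V^*\le\bar V:=C+C\int_r^{t_w}s\,U^*(s)^q\,ds .
\]
The function $Z=\max\{\bar U^{1/\alpha},\bar V^{1/\beta}\}$ satisfies $|Z'|\lesssim rZ^3$ almost everywhere, and $Z(0+)=\infty$ by Lemma \ref{Lcont}. Hence $Z\gtrsim1/r$. Splitting the integrals at $Lr$, we find
\[
r^\alpha\bar U\lesssim r^\alpha+L^{-\alpha}+L^2(r^\beta V^*)^p,\qquad r^\beta\bar V\lesssim r^\beta+L^{-\beta}+L^2(r^\alpha U^*)^q
\]
for all $L\ge1$. If $r^\alpha U^*\to0$ along a sequence $r\to0$, then $r^\beta\bar V\to0$, and then $r^\alpha\bar U\to0$. This contradicts $Z\gtrsim1/r$. So for every small $r$ there is $y_r\in\cG\cap\{t\ge r\}$ with $U(y_r)\gtrsim r^{-\alpha}$.
\smallskip

\emph{Step 2: mass at each scale.} We split the integral for $U(y_r)$ at $t=Lr$, and use $V^p\lesssim r^{-\beta(p-1)}V$ for $t\le Lr$. We then split the integral for $V$ at $t=L'r$. Since $\nu_{\kappa_1}*\nu_{\kappa_2}$ has density $\lesssim t^{3-n}$ for bounded $t$, we obtain
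\[
r^{-\alpha}\lesssim1+\big(L^{-\alpha}+L^2(L')^{-\beta}\big)r^{-\alpha}+r^{-\beta(p-1)}(L'r)^{3-n}\int_{\Gamma\cap\{r\le t\le L'r\}}g .
\]
Fix $L$ large, and then $L'$ large. For small $r$ the last integral is $\gtrsim r^{n-1-\beta}$. On its domain $g\lesssim r^{-\beta-2}$. Hence, for a small fixed $\e\in(0,1)$, the function $g_r=g\one_{\{r\le t\le L'r,\ \delta\ge\e r\}}$ still satisfies $\int g_r\gtrsim r^{n-1-\beta}$.
\smallskip

\emph{Step 3: conclusion.} Let $y\in\cG$ with $t_y>0$ small, and put $r=4t_y/\e$. On the support of $g_r$ we have $\delta(\cdot-y)\ge\e r/2$. Thus $EEg_r(y)\gtrsim r^{2-\beta}$. Since $\nu\{t\le L'r\}\lesssim r^2$, H\"older's inequality gives
\[
U(y)\gtrsim\T g_r(y)\gtrsim r^{2-2p}\,r^{(2-\beta)p}=r^{-\alpha}\approx t_y^{-\alpha}.
\]
Then $V(y)\gtrsim E(U^q)(y)\gtrsim t_y^{2-q\alpha}=t_y^{-\beta}$. By \eqref{UV}, the same bounds hold for $u$ and $v$ when $t_y$ is small.
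\end{proof}

\subsection{Faster blow-up}
The solution below concentrates on thinner and thinner plates around a light ray, as in Knapp's example in Fourier restriction theory.

\begin{proof}[Proof of Theorem \ref{T3}]
Here $n\in\{2,3\}$. Choose $\e\in(0,1)$ with $\alpha/\e>N$ and $\beta<\gamma:=(n-1)(2-\e)/2$. Use the coordinates $\xi=t-x_1$, $\zeta=t+x_1$, $x'=(x_2,\dots,x_n)$, and put
\[
D_\lambda(\xi,\zeta,x')=(\lambda^{2-\e}\xi,\lambda^\e\zeta,\lambda x').
\]
This map is $\lambda$ times a Lorentz transformation, so it multiplies $\nu$ by $\lambda^2$. Let $\varrho$ be positive and smooth off the origin, with $\varrho\circ D_\lambda=\lambda\varrho$ and $\varrho(0)=0$. Then $\varrho\approx|\xi|^{1/(2-\e)}+|\zeta|^{1/\e}+|x'|$, and the sets $B_\lambda=\{\varrho\le\lambda\}$ satisfy $\nu(B_\lambda)=c\lambda^2$. For $m\in\{\alpha,\beta\}$ put $\Phi_m=E(\varrho^{-m-2})$. The integral and its derivatives converge locally uniformly off $-\cG$. So $\Phi_m$ is smooth there, and $\Box\Phi_m=\varrho^{-m-2}$. We claim that
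\begin{equation}\label{model}
\Phi_m(y)\approx\varrho(y)^{-m}\qquad\text{if }t_y\ge0\text{ and }0<\varrho(y)\le1 .
\end{equation}
Put $r=\varrho(y)$. The lower bound follows by integrating over $B_r$. For the upper bound we have
\[
\Phi_m(y)\lesssim\sum_{\lambda\text{ dyadic}}\lambda^{-m-2}\,\nu(B_\lambda-y).
\]
Let $c_1>0$ be a small constant. For $\lambda\ge c_1r$ we have $B_\lambda-y\subset B_{C\lambda}$, so these terms add up to $\lesssim r^{-m}$.

Let $\lambda<c_1r$, and suppose that $y+b\in B_\lambda$ for some $b\in\cG$. Since $\xi_b,\zeta_b\ge0$, we have $\xi_y\lesssim\lambda^{2-\e}\le\lambda^\e$ and $\zeta_y\lesssim\lambda^\e$. Since $\xi_y+\zeta_y\ge0$, it follows that $|\zeta_y|\lesssim\lambda^\e$. Hence $|x_b'|^2\le\xi_b\zeta_b\lesssim(\lambda^{2-\e}+|\xi_y|)\lambda^\e$, and so $r\lesssim\lambda+|\xi_y|^{1/(2-\e)}$. As $c_1$ is small, $|\xi_y|\gtrsim r^{2-\e}$. The explicit form of $\nu$ gives $\nu(B_1-z)\lesssim|z|^{-(n-1)/2}$. Therefore
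\[
\nu(B_\lambda-y)=\lambda^2\nu(B_1-D_\lambda^{-1}y)\lesssim\lambda^2(\lambda/r)^\gamma .
\]
Because $m<\gamma$, these terms also add up to $\lesssim r^{-m}$. This proves \eqref{model}.

Let $0\le\eta\in C_0^\infty(\R^n)$ be equal to $1$ near the origin. On $\mathcal Z=([0,1]\times\R^n)\setminus\{e\}$ define
\[
\tilde u(t,x)=\exp(-\kappa_1t/2)\,\eta(x)\,\Phi_\alpha(1-t,x),\qquad\tilde v(t,x)=\exp(-\kappa_2t/2)\,\eta(x)\,\Phi_\beta(1-t,x),
\]
and put $\tilde f=(\Box+\kappa_1\partial_t)\tilde u$. By \eqref{model}, near the point $e$ we have
\[
\tilde f=\exp(-\kappa_1t/2)\big(\varrho^{-\alpha-2}-\tfrac14\kappa_1^2\Phi_\alpha\big)(1-t,x)\approx\tilde v^{\,p},
\]
and $\tilde v\to\infty$ at $e$. Away from $e$, both $\tilde f$ and $\tilde v$ are bounded. Choose $\omega\in C_0^\infty((1/2,2))$ with $0\le\omega\le1=\omega(1)$. For $z\in\mathcal Z$ put
\[
F_1(z,u,v)=|v|^p+\big(\tilde f(z)-|v|^p\big)\,\omega\Big(\frac{1+v}{1+\tilde v(z)}\Big).
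\]
Put $F_1(e,u,v)=|v|^p$, and extend $F_1$ to $t>1$ by its values at $t=1$. For $v$ in a bounded set, $F_1=|v|^p$ near $e$. So $F_1$ is continuous and locally Lipschitz in $v$. On the support of the cut-off, $1+|v|\approx1+\tilde v(z)$, and $F_1$ is a convex combination of $|v|^p$ and $\tilde f(z)$. Hence $F_1$ satisfies \eqref{growth}. We define $F_2$ in the same way.

The pair $(\tilde u,\tilde v)$ solves \eqref{sys} for $t<1$ with data in $C_0^\infty(\R^n)$, and it is unbounded at $e$. Thus $\min T=T(0)=1$. At the points $x=(1-t,0,\dots,0)$, \eqref{model} gives $\tilde u\approx(1-t)^{-\alpha/\e}$ and $\tilde v\approx(1-t)^{-\beta/\e}$ as $t\uparrow1$. Since $\beta/\e\ge\alpha/\e>N$, the proof is complete.
\end{proof}

\end{document}
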